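# Stationary and Exact Equilibria in Stay-in-a-Set Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stay-in-a-set game is a multiplayer stochastic game in which every player has a safety objective. Secchi and Sudderth showed that these games have Nash equilibria if the state space is finite, and $\varepsilon$-equilibria if it is countable. Their strategies use memory.

We prove that every finite stay-in-a-set game has a stationary $\varepsilon$-equilibrium, for any number of players and with simultaneous moves. This answers a question of Hansen and Raskin, which was open even for turn-based games with two players.

We also settle the two remaining existence questions for countable state spaces. Stationary $\varepsilon$-equilibria need not exist, even in turn-based games. Exact equilibria need not exist, even with two players, unrestricted memory and a mediator. They do exist in all turn-based games, where they can be chosen pure.

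## I. Introduction

**Context.** In a stochastic game, several players repeatedly choose actions, and their joint choice determines the distribution of the next state. A strategy profile is an *$\varepsilon$-equilibrium* if no player can gain more than $\varepsilon$ by deviating. For $\varepsilon=0$ it is an *exact*, or *Nash*, equilibrium. The simplest strategies are the *stationary* ones, which depend only on the current state. Finite discounted games have stationary equilibria [5]. Without discounting, even stationary $\varepsilon$-equilibria can fail to exist [7].

**Our Focus and Motivation.** We study *stay-in-a-set games* [19]. Each player has a set of safe states and maximises the probability that the play never leaves it. The game continues after a player has lost, and the state need not record the loss.

A stationary strategy must therefore serve a player who can still win, and also keep the others in equilibrium after that player has lost. In return, it can be played without observing the opponents' actions or knowing who has failed.

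**Status Quo.** Secchi and Sudderth [19] constructed exact equilibria for finite state spaces and $\varepsilon$-equilibria for countable ones. In the finite case their strategies remember who has lost, and they asked whether this memory is needed.

Hansen and Raskin [11] gave a finite game without a stationary exact equilibrium. They posed the existence of stationary $\varepsilon$-equilibria as an open problem, already for two-player turn-based games. For reachability objectives the corresponding answer is negative; see [7] and the discussion in [11].

Recently, Alluwaym, Main and Schewe [1] obtained stationary equilibria for finite games that are both deterministic and turn-based. Yin [22] obtained $\varepsilon$-equilibria for all bounded Borel payoffs on countable state spaces. That theorem provides neither stationarity nor exactness.

**Our contributions** are the following.

*1)* Every finite stay-in-a-set game has a stationary profile that is an $\varepsilon$-equilibrium from all states at once. This solves the problem of [11].

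*2)* Finiteness is necessary for this. We give a countable turn-based game with three players that has no stationary $\varepsilon$-equilibrium from its initial state, for small $\varepsilon$.

*3)* The $\varepsilon$ in the countable case of [19] cannot be removed. We give a two-player game that has no exact equilibrium, not even an extensive-form correlated one.

*4)* Simultaneous moves are necessary for such an example. Every countable turn-based game has a pure exact equilibrium, and this holds for all bounded upper semicontinuous payoffs.

**Related work.** Chatterjee, Hansen and Ibsen-Jensen [3] bound the complexity of $\varepsilon$-equilibria in finite safety games, using strategies that remember who has lost. Flesch, Thuijsman and Vrieze [8] study games between one limit-average and one discounted player. There, stationary $\varepsilon$-equilibria exist and exact ones may not.

Forcing the players to use every action with positive probability goes back to Selten [21], and making these probabilities depend on payoffs to Myerson [17]. In our proof they depend on the player's value at the current state, rather than on how bad the action is. We classify transitions by their exponential rates, as in [9].

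Safety objectives are upper semicontinuous. For such payoffs, $\varepsilon$-equilibria exist by [20]. In deterministic turn-based games there are subgame-perfect $\varepsilon$-equilibria [18] and exact equilibria [13]. Our fourth result extends the latter to games with chance moves. It combines the threat strategies of Mertens and Neyman [16] with a uniform version of strong determinacy, a property studied in [2], [12].

Both counterexamples rely on a risk that is present at every stage and yet is avoided forever with positive probability. Mayr et al. [15] use such a risk, in the form of a counter with upward drift, to show that energy-parity objectives need infinite memory in MDPs. Our second counterexample also uses a punishment level that cannot be attained, as in Everett's games [4].

**Outline of the Paper.** Section II fixes notation and Section III states the results. Section IV treats finite games. Sections V and VI contain the counterexamples, and Section VII constructs exact equilibria for turn-based games.

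## II. Notations

We write $\mathcal D(X)$ for the set of probability distributions on a countable set $X$.

**Games.** A *stay-in-a-set game* consists of

- a finite set $I$ of players and a countable set $S$ of states,
- a finite nonempty action set $A_i(s)$ for each player $i$ and state $s$,
- a distribution $p(\cdot\mid s,a)\in\mathcal D(S)$ for each $s$ and each $a\in\prod_i A_i(s)$, and
- a *safe set* $G_i\subseteq S$ for each player $i$.

In each round the players choose actions simultaneously, and the next state is drawn according to $p$. We extend $p$ multilinearly to randomised actions. The game is *finite* if $S$ is finite. It is *turn-based* if at each state at most one player has more than one action.

**Strategies.** A *strategy* of player $i$ maps each finite history of states and actions to a distribution over her available actions. It is *pure* if these distributions are Dirac, and *stationary* if they depend only on the current state. A stationary strategy is *fully mixed* if every action has positive probability. By Kuhn's theorem, strategies are interchangeable with random choices of a pure strategy. For a profile $\sigma$, we write $\sigma_{-i}$ for the strategies of the players other than $i$.

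**Equilibria.** Player $i$ *wins* a play if all its states $s_0,s_1,\dots$ lie in $G_i$. Let $\gamma_i(s,\sigma)$ be the probability of this event from $s$ under $\sigma$, and let
$$\mathrm{Val}_i(s,\sigma)=\sup_{\sigma_i'}\gamma_i(s,\sigma_i',\sigma_{-i}),$$
where the supremum ranges over all strategies. The *regret* of $i$ at $s$ is $\mathrm{Val}_i(s,\sigma)-\gamma_i(s,\sigma)$. A profile is an *$\varepsilon$-equilibrium from $s$* if all regrets at $s$ are at most $\varepsilon$.

A *mediator* sends each player a private signal from a countable set before every round. The joint distribution of the signals may depend on the whole past, and each player may use the signals that she has received. An *extensive-form correlated equilibrium* is an exact equilibrium of the game extended by some mediator. Constant signals give the ordinary exact equilibria.

**Conventions for examples.** We say that a game *ends* with given winning probabilities if it moves, by a suitable lottery, to absorbing states that are safe exactly for the winners. Unless stated otherwise, all other states are safe for everyone.

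## III. Equilibria under Safety Objectives

Winning probabilities are not continuous in stationary strategies, so the usual fixed-point argument does not apply directly.

**Example 1.** At state $s$, player 1 either moves to $t$ or ends the game with winning probability $1/2$ for both players. State $t$ is unsafe for player 2. There he either returns to $s$ or ends the game with a loss for both.

Cycling forever is an equilibrium in which player 1 wins. Now let both players take their other action with a small probability $\eta>0$. The value of player 1 at $s$ drops to $1/2$, and her winning probability drops to $1/(4-2\eta)$. An arbitrarily small perturbation thus creates a regret of about $1/4$.

Our main result is the following.

**Theorem 2.** *For every finite stay-in-a-set game and every $\varepsilon>0$, there is a stationary profile that is an $\varepsilon$-equilibrium from every state.*

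Such a profile is an $\varepsilon$-equilibrium after every history, because a player who has already lost cannot gain by deviating. The next three theorems concern countable games with a given initial state.

**Theorem 3.** *There are a countable turn-based stay-in-a-set game with three players and an $\varepsilon>0$ such that the game has no stationary $\varepsilon$-equilibrium.*

**Theorem 4.** *There is a countable stay-in-a-set game with two players, and at most two actions per player and state, that has no extensive-form correlated equilibrium. In particular, it has no exact equilibrium.*

**Theorem 5.** *Every countable turn-based stay-in-a-set game has a pure exact equilibrium. This remains true if the safety objectives are replaced by bounded upper semicontinuous payoff functions.*

Together with the earlier results, this determines which equilibria are guaranteed to exist.

| | finite games | countable games |
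|---|---|---|
| $\varepsilon$-equilibrium | yes [19] | yes [19] |
| exact equilibrium | yes [19] | **no** (Theorem 4) |
| stationary $\varepsilon$-equilibrium | **yes** (Theorem 2) | **no** (Theorem 3) |
| stationary exact equilibrium | no [11] | no [11] |

## IV. Stationary Approximate Equilibria

This section proves Theorem 2, and all games in it are finite.

We make player $i$ choose a uniformly random action at state $s$ with probability $e^{-k u_i(s)}$, where $u_i(s)$ is her own value and $k$ is large. If this value stays away from $0$, her mistakes are exponentially rare. If it tends to $0$, she tries every action within subexponentially many visits. We show that the outcome for a player is essentially decided in subexponential time, before her own mistakes can matter.

We first deal with regions in which some players can protect themselves.

**Definition 6.** A *shelter* consists of nonempty sets $J\subseteq I$ and $C\subseteq\bigcap_{j\in J}G_j$, and actions $a_j(s)\in A_j(s)$ for $j\in J$ and $s\in C$, with the following property. If $s\in C$ and every $j\in J$ plays $a_j(s)$, then the next state lies in $C$ with probability $1$, whatever the others play.

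A game is *reduced* if every shelter satisfies $A_j(s)=\{a_j(s)\}$ for all $j\in J$ and $s\in C$.

**Lemma 7.** *It suffices to prove Theorem 2 for reduced games.*

*Proof.* Take a shelter that violates the condition. For all $j\in J$ and $s\in C$, delete every action of $j$ at $s$ except $a_j(s)$. A stationary profile $\sigma$ of the smaller game is also a profile of the original game, with the same winning probabilities.

The values $\mathrm{Val}_i(s,\sigma)$ agree as well. Players outside $J$ have lost no actions. A strategy of $j\in J$ in the original game can be changed to play $a_j$ from the first visit to $C$ onwards. Against $\sigma_{-j}$ the play then remains in $C\subseteq G_j$, so the change does not harm $j$. The changed strategy needs no deleted action.

Thus all regrets agree. Each such step removes an action, so after finitely many steps the game is reduced. ∎

The next lemma collects standard facts about safety in MDPs.

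**Lemma 8.** *Let $y$ be a stationary profile and $u=\mathrm{Val}_i(\cdot,y)$.*

1. *We have $u(s)=0$ for $s\notin G_i$, and*
$$u(s)=\max_{a\in A_i(s)}\sum_t p(t\mid s,a,y_{-i}(s))\,u(t)\qquad\text{for }s\in G_i .$$
2. *The map $y\mapsto\mathrm{Val}_i(\cdot,y)$ is continuous on the fully mixed profiles.*

*Proof.* The first part follows by conditioning on the first round.

For the second, let $i$ play a pure stationary strategy that attains the maxima. Then $u(s_n)\mathbf 1\{s_0,\dots,s_n\in G_i\}$ is a martingale. So for every $n$, the states $s_0,\dots,s_n$ are all safe with probability at least $u(s_0)$, and the strategy is optimal.

Hence $u(s)$ is the maximum of $\gamma_i(s,d,y_{-i})$ over the finitely many pure stationary strategies $d$. For fixed $d$, all fully mixed $y$ induce Markov chains with the same graph. The probability of leaving $G_i$ is $0$ at states with no path out of $G_i$. At the other states of $G_i$ it solves a nonsingular linear system whose coefficients are continuous in $y$. ∎

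**Lemma 9.** *For every $k\in\mathbb N$ there are stationary profiles $x^k,y^k$ such that, with $u_i^k=\mathrm{Val}_i(\cdot,y^k)$,*
$$y_i^k(s)=\bigl(1-e^{-k u_i^k(s)}\bigr)\,x_i^k(s)+e^{-k u_i^k(s)}\,\mathrm{unif}(A_i(s))\tag{1}$$
*for all $i$ and $s$, and*
$$u_i^k(s)=\sum_t p\bigl(t\mid s,x_i^k(s),y_{-i}^k(s)\bigr)\,u_i^k(t)\tag{2}$$
*for all $i$ and $s\in G_i$.*

*Proof.* Consider the compact convex set of pairs $(x,w)$, where $x$ is a stationary profile and $w\in[0,1]^{I\times S}$. Define $y$ from $(x,w)$ by (1), with $w$ in place of $u^k$. This profile is fully mixed and depends continuously on $(x,w)$.

Map $(x,w)$ to the set of all $(x',w')$ such that $w_i'=\mathrm{Val}_i(\cdot,y)$ and each $x_i'(s)$ is supported on the actions $a$ that maximise $\sum_t p(t\mid s,a,y_{-i}(s))\,w_i'(t)$. The images are nonempty and convex, and the graph is closed by Lemma 8(2). Kakutani's theorem gives a fixed point. It satisfies (1) by construction and (2) by Lemma 8(1). ∎

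Fix a reduced game, put $m=|S|$, and let $P^k$ be the transition matrix induced by $y^k$. We pass to a subsequence of $k\to\infty$ along which

- $u_i^k(s)$ converges to some $u_i(s)$, for all $i$ and $s$;
- $\frac1k\ln P^k(s,t)$ converges in $[-\infty,0]$, for all $s$ and $t$; and
- for all $i$ and $s$, one fixed action $a_i(s)$ has probability at least $1/|A_i(s)|$ under $y_i^k(s)$.

Call the edge $(s,t)$ *heavy* if the second limit is $0$, and *light* otherwise. Every state has an outgoing heavy edge, since the rows of $P^k$ sum to $1$. Let $\theta_k$ be the least probability of a heavy edge in $P^k$, so that $\theta_k=e^{-o(k)}$.

Put $Z_i=\{s: u_i(s)=0\}$, and note that $S\setminus Z_i\subseteq G_i$. There is a $c>0$ such that, for all large $k$,
$$P^k(s,t)\le e^{-ck}\ \text{ for light }(s,t),\qquad u_i^k(s)\ge c\ \text{ for }s\notin Z_i.\tag{3}$$
We write $\mathbb P_s^k$ and $\mathbb E_s^k$ for probability and expectation under $y^k$ from $s$.

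**Lemma 10.** *Let $i\in I$ and $Z_i\subseteq T\subseteq S$, and let $\tau\ge 0$ be the time of the first visit to $T$. Let $D\subseteq S$ be closed under heavy edges, and suppose that every state of $D$ has a path of heavy edges to $T$. Then, for all $s\in D$,*
$$\lim_k\ \mathbb E_s^k\bigl[u_i(s_\tau)\,\mathbf 1\{\tau<\infty\}\bigr]=u_i(s).$$

*Proof.* Put $L_k=k\lceil\theta_k^{-m}\rceil$ and $N_k=mL_k$, so that $N_k=e^{o(k)}$. Split the first $N_k$ rounds into $L_k$ blocks of length $m$. If no light edge has been taken before a block, then the block starts in $D$. It therefore visits $T$ with conditional probability at least $\theta_k^m$. By (3),
$$\mathbb P_s^k(\tau>N_k)\le(1-\theta_k^m)^{L_k}+N_k\,m\,e^{-ck}\le e^{-k}+N_k\,m\,e^{-ck}\longrightarrow0 .$$

At a state $t\notin T$, equation (2) holds and the uniform distribution has weight at most $e^{-ck}$ in $y_i^k(t)$. Hence
$$\Bigl|\sum_{t'}P^k(t,t')\,u_i^k(t')-u_i^k(t)\Bigr|\le e^{-ck}.$$
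Summing over the rounds before $\tau\wedge N_k$ gives
$$\bigl|\mathbb E_s^k[u_i^k(s_{\tau\wedge N_k})]-u_i^k(s)\bigr|\le N_k\,e^{-ck}\longrightarrow0 .$$
The claim follows, since $u_i^k\to u_i$ and $\mathbb P_s^k(\tau>N_k)\to0$. ∎

By a *bottom component* we mean a strongly connected component of the graph of heavy edges that no heavy edge leaves.

**Lemma 11.** *If $s$ lies in a bottom component and $s\notin Z_i$, then $\gamma_i(s,y^k)=1$ for all $k$.*

*Proof.* Let $C$ be the component. If $C$ meets $Z_j$ for some player $j$, then Lemma 10 with $D=C$ and $T=Z_j$ shows that $C\subseteq Z_j$. So the set $J=\{j: C\cap Z_j=\emptyset\}$ contains $i$, and $u_j$ vanishes on $C$ for every $j\notin J$.

We claim that $J$, $C$ and the actions $a_j(\cdot)$ form a shelter. Clearly $C\subseteq G_j$ for $j\in J$. Let $t\in C$, let $b$ be an action profile with $b_j=a_j(t)$ for all $j\in J$, and suppose that $p(t'\mid t,b)>0$. By (1),
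$$P^k(t,t')\ \ge\ p(t'\mid t,b)\prod_{j\in I}\frac1{|A_j(t)|}\prod_{j\notin J}e^{-k u_j^k(t)} .$$
The right-hand side is $e^{-o(k)}$, because $u_j^k(t)\to0$ for $j\notin J$. Thus $(t,t')$ is heavy and $t'\in C$, which proves the claim.

The game is reduced, so the players in $J$ have no other actions in $C$. Hence no action profile can leave $C$. As $C\subseteq G_i$, player $i$ wins from $s$. ∎

*Proof of Theorem 2.* Fix a player $i$ and a state $s$. Let $T$ be the union of $Z_i$ and all bottom components, and let $\tau$ be the time of the first visit to $T$. Every state has a path of heavy edges to $T$.

Before time $\tau$ the play avoids $Z_i$, so it stays in $G_i$. If $s_\tau\notin Z_i$, then $i$ wins almost surely by Lemma 11. Therefore
$$\gamma_i(s,y^k)\ \ge\ \mathbb P_s^k(\tau<\infty,\ s_\tau\notin Z_i)\ \ge\ \mathbb E_s^k\bigl[u_i(s_\tau)\mathbf 1\{\tau<\infty\}\bigr].$$
By Lemma 10 with $D=S$, the right-hand side tends to $u_i(s)=\lim_k\mathrm{Val}_i(s,y^k)$. So the regret of $i$ at $s$ tends to $0$.

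There are finitely many pairs $(i,s)$. Hence $y^k$ is an $\varepsilon$-equilibrium from every state, for all large $k$ in the subsequence. ∎

## V. Memory in Countable Games

We now prove Theorem 3. In our game a counter drifts upwards while two players take turns. Each of them can escape harm by acting, at the expense of the other. A third player, the guard, deters them if he expects much further activity. The proof shows that the last counter value with substantial activity would provoke activity at the next one.

**Definition 12.** The players are $0$, $1$ and the *guard*. We write $[n]$ for $n\bmod 2$ and call the numbers $n\ge0$ *levels*.

- At $H_i$, for $i\in\{0,1\}$, the game ends. Player $i$ wins, player $1-i$ loses with probability $1/20$, and the guard loses.
- At $B_i$, for $i\in\{0,1\}$, the game ends. Player $i$ loses, player $1-i$ wins, and the guard loses with probability $1/4$.
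- At $q_n$, player $[n]$ passes or acts.
  - *Passing* leads to $q_{n+1}$ with probability $10/11$ and to $q_{n-1}$ with probability $1/11$, where $q_{-1}=H_1$.
  - *Acting* leads to $H_{[n]}$, $z_n$ and $z_{n+1}$ with probabilities $1/2$, $9/20$ and $1/20$, respectively.
- At $z_n$, the guard either *blocks* and moves to $B_{[n]}$, or moves to $q_n$.
- The initial state leads to $q_0$ and $z_0$ with probability $1/2$ each.

By the gambler's ruin formula, under every profile,
$$\Pr(\text{from }q_n\text{ the play reaches }q_{n-1}\text{ by passes alone})\le 1/10.\tag{4}$$

Suppose that $\sigma$ is a stationary $\varepsilon$-equilibrium, and that $\eta=\sqrt\varepsilon\le1/24$ is sufficiently small. All constants in $O(\cdot)$ below are absolute. We use the following notation under $\sigma$.

- $x_n$ is the probability of acting at $q_n$, and $b_n$ is that of blocking at $z_n$.
- $\ell_i(s)$ is the probability that player $i\in\{0,1\}$ loses from $s$.
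- $g_n$ is the probability that the guard loses from $q_n$. In particular, $g_{-1}=1$.
- $\mathbb P$ is the distribution of plays from $q_0$.

Call a state *good* if all regrets there are at most $\eta$. The regrets at $q_0$ and $z_0$ are at most $2\varepsilon$, so these two states are good. A player can switch to a better strategy at the first state where her regret exceeds $\eta$. Such a state is therefore visited with probability at most $2\varepsilon/\eta$. Summing over the three players gives
$$\mathbb P(\text{some visited state is not good})\le6\eta.\tag{5}$$

Call level $n$ *regular* if

- (R1) $b_n<1/2$,
- (R2) $z_n$ and $z_{n+1}$ are good, and
- (R3) $b_{n+1}\ge1/2$ or $q_{n+1}$ is good.

**Lemma 13.** *The probability under $\mathbb P$ that someone acts at an irregular level is $O(\eta)$.*

*Proof.* Suppose that player $i$ always passes, starting at some $q_n$. She loses through $H_{1-i}$ with probability at most $1/20$. She can reach $B_i$ only through the branch of probability $1/20$ of an act by the other player. The expected number of acts is at most $2$, since each ends the game with probability at least $1/2$. So she loses with probability at most $3/20$.

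In contrast, acting at a level that violates (R1) makes her lose with probability at least $9/40$. Consider the deviation that follows $\sigma$ until it first draws such an act, and passes from that moment on. On this event it gains at least $3/40$. Hence acts at levels that violate (R1) occur with probability $O(\varepsilon)$.

After an act at a level that violates (R2) or (R3), the play reaches a state that is not good with probability at least $1/40$. By (5), such acts occur with probability $O(\eta)$. ∎

**Lemma 14.** *Let $n\ge0$ and $g_n\le1/8$. If $z_n$ is good, then $b_n\le8\eta$. If $q_n$ is good as well, then $\ell_{[n]}(q_{n-1})\le176\eta$.*

*Proof.* By moving to $q_n$ once and then following $\sigma$, the guard gains $b_n(1/4-g_n)\ge b_n/8$ at $z_n$. This gives the first claim.

Let $i=[n]$. Since $g_n\ge x_n/2$, we have $x_n\le1/4$. Therefore
$$\ell_i(q_n)\ge\tfrac12\,\ell_i(q_{n+1})\qquad\text{and}\qquad\ell_i(q_n)\ge\tfrac3{44}\,\ell_i(q_{n-1}).$$
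Blocking at $z_{n+1}$ does not harm $i$. If she acts once at $q_n$ and then follows $\sigma$, she thus loses with probability at most
$$\tfrac9{20}\bigl(8\eta+\ell_i(q_n)\bigr)+\tfrac1{20}\,\ell_i(q_{n+1})\ \le\ 4\eta+\tfrac{11}{20}\,\ell_i(q_n).$$
As $q_n$ is good, this bound is at least $\ell_i(q_n)-\eta$. Hence $\ell_i(q_n)\le12\eta$ and $\ell_i(q_{n-1})\le176\eta$. ∎

**Lemma 15.** *Under $\mathbb P$, each $q_n$ with $n\ge 0$ is visited with probability at least $1/7$. Moreover, $g_n\to0$.*

*Proof.* Let $E$ be the event that the game never ends and contains only finitely many acts. Let $R$ be the event that $q_n$ is visited for some regular $n$.

Let $n$ be regular. Blocking at $z_n$ gains $(1-b_n)(g_n-1/4)$ for the guard, so $g_n\le1/4+2\eta\le1/3$. From $q_n$, an act occurs with probability at most $2g_n\le2/3$. By (4), the game ends without an act with probability at most $1/10$. So $E$ has probability at least $1/5$ from $q_n$, and $\mathbb P(E)\ge\mathbb P(R)/5$.

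Outside $E\cup R$, the game ends without an act or someone acts at an irregular level. By (4) and Lemma 13, $\mathbb P(E)+\mathbb P(R)\ge9/10-O(\eta)$. For small $\eta$ it follows that $\mathbb P(E)\ge1/7$.

On $E$ the level almost surely tends to infinity, by the upward drift. It cannot skip any $q_n$, so all of these states are visited. The guard wins on $E$. By Lévy's zero-one law, his probability of losing from the current state tends to $0$ on almost all plays in $E$. Hence $g_n\to0$. ∎

*Proof of Theorem 3.* By Lemma 15 there is a largest $m\ge-1$ with $g_m>1/8$. If $m=-1$, then Lemma 14 for $n=0$ gives $1/20=\ell_0(H_1)\le176\eta$, which is false for small $\eta$. So $m\ge0$.

Let $n\ge m$ be regular. Then $g_{n+1}\le1/8$ and $z_{n+1}$ is good, so $b_{n+1}\le8\eta<1/2$ by Lemma 14. By (R3), $q_{n+1}$ is good. The same lemma now gives $\ell_{[n+1]}(q_n)\le176\eta$.

For $i\in\{0,1\}$, let $M_i$ be the set of regular levels $n\ge m$ with $[n+1]=i$. Conditioning on the first visit to a state $q_n$ with $n\in M_i$, we see that the play visits such a state and $i$ loses with probability at most $176\eta$. An act at such a level makes $i$ lose with probability at least $1/40$. So acts at levels in $M_i$ occur with probability $O(\eta)$.

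Together with Lemma 13, acts at levels $n\ge m$ have probability $O(\eta)$ under $\mathbb P$. By Lemma 15, the same holds for plays that start at $q_m$. Without such an act, the guard can lose from $q_m$ only if the play reaches $q_{m-1}$ by passes alone. By (4),
$$g_m\le1/10+O(\eta).$$
For small $\eta$ this contradicts $g_m>1/8$. ∎

## VI. A Game without Exact Equilibria

Next we prove Theorem 4.

**Definition 16.** Apart from its absorbing states, the game has states $n=1,2,\dots$, and it starts at $1$. Put $\delta_n=2^{-n}$. At state $n$, player 1 chooses a row and player 2 a column of the following table. A pair means that the game ends with these winning probabilities.

| | pass | strike |
|---|---|---|
| **wait** | $(3/4,\ 0)$ with probability $\delta_n$, otherwise go to $n+1$ | $(0,\ 1)$ |
| **stop** | $(3/4,\ 1)$ | $(1,\ 1-\delta_n)$ |

We fix an arbitrary mediator.

**Lemma 17.** *Against every strategy of player 2, player 1 can win with probability strictly greater than $3/4$.*

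*Proof.* Let $e_n$ be the probability that state $n$ is reached and player 2 strikes there, if player 1 always waits. If all $e_n$ are $0$, then always waiting wins with probability $\frac34+\frac14\prod_n(1-\delta_n)>\frac34$.

Otherwise let $n$ be least with $e_n>0$, and let player 1 wait until state $n$ and stop there. Moves are simultaneous, so the probability of a strike at $n$ is still $e_n$. She wins with probability $\frac34+\frac14e_n$. ∎

**Lemma 18.** *If player 2 plays a best response, then player 1 wins with probability at most $3/4$.*

*Proof.* Let $a_n,b_n,c_n,d_n$ be the probabilities that state $n$ is reached and the actions there are (wait, pass), (wait, strike), (stop, pass) and (stop, strike), respectively. Let $R_n$ be the event that $n$ is reached.

On $R_n$, condition on the history and on all signals, including those of round $n$. Then player 1 waits with some probability $\alpha$, and player 2 independently strikes with some probability $\beta$. Let $z$ be the conditional probability that player 2 loses, now or later, if (wait, pass) is played now and both strategies are followed afterwards. In any round $j$ he loses with probability at most $\delta_j$, so
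$$\delta_n\le z\le\sum_{j\ge n}\delta_j=2\delta_n .$$
The probability that he loses in round $n$ or later is
$$\mathbb E\bigl[\mathbf 1_{R_n}\bigl(\alpha(1-\beta)z+(1-\alpha)\beta\,\delta_n\bigr)\bigr].$$

Player 2 can replace $\beta$ by $1$ or by $0$ in round $n$ alone. This changes neither $\alpha$ nor $z$, and by assumption it does not help him. The two deviations give
$$\mathbb E[\mathbf 1_{R_n}\alpha(1-\beta)z]\le\delta_nc_n\qquad\text{and}\qquad\delta_nd_n\le\mathbb E[\mathbf 1_{R_n}\alpha\beta z].$$
By the bounds on $z$, we obtain $a_n\le c_n$ and $d_n\le2b_n$.

The first inequality implies $\Pr(R_{n+1})\le\Pr(R_n)/2$, so the game ends almost surely. Hence player 1 wins with probability
$$\frac34+\sum_n\Bigl(\frac{d_n}4-\frac{3b_n}4\Bigr),$$
which is at most $3/4$ by the second inequality. ∎

*Proof of Theorem 4.* By Lemmas 17 and 18, the two players cannot both play best responses, whatever the mediator. ∎

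**Remark 19.** Theorem 4 shows that the error term is also necessary in the correlated equilibrium theorems of [6], [14].

One can remove the chance moves from the example by paying each player her winning probability given the sequence of actions. The result is a repeated $2\times2$ game without an exact equilibrium, in which one payoff is continuous and the other upper semicontinuous. So the existence theorem of [13] does not extend to simultaneous moves, and continuity in [10] cannot be weakened to upper semicontinuity for even one player.

## VII. Exact Equilibria in Turn-Based Games

Finally we prove Theorem 5. We unfold the game into a tree. Each *decision node* belongs to one player and has finitely many children. Each *chance node* has countably many children, all of positive probability. By Kuhn's theorem it suffices to exclude profitable pure deviations, so all strategies in this section are pure.

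For a bounded payoff function $f$ on plays, let $F(h)$ be the supremum of $f$ over the plays through node $h$. The function $f$ is *upper semicontinuous* if $F(h_n)$ decreases to $f(h_0h_1\dots)$ along every play. Safety objectives have this property.

Fix one player, called Max, with such a payoff $f$. Merge all other players into one opponent, called Min. Let $v_N$ be obtained by backward induction from $F$ at depth $N$. These functions decrease to a limit $v\le F$ with the following properties.

- (V1) At Max, Min and chance nodes, $v$ is the maximum, minimum and average of its values at the children, respectively. This follows from finite branching at decision nodes and dominated convergence.
- (V2) For every node $h$ and $\eta>0$, Min has a strategy from $h$ that holds the expected payoff to at most $v(h)+\eta$. She plays optimally for $v_N$, with $N$ large.

Call a strategy of Max *conservative* if all its moves preserve $v$. Fix such a strategy and any strategy of Min, and let $e(h)=\mathbb E_h[f]-v(h)$.

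- (V3) The sequence $v(h_n)$ is a bounded submartingale. Its limit is almost surely at most $f$, because $v\le F$. Hence $e\ge0$.
- (V4) We have $e(h)>0$ if, with positive probability from $h$, the play reaches a node where $e>0$ or Min makes a move that increases $v$. Indeed, $e$ at a node is at least the expectation of $e$ at the next node, and strictly larger at such a move.

Call $h$ *tight* if Min has a strategy from $h$ that holds every strategy of Max to at most $v(h)$.

**Lemma 20.** *Max has a conservative strategy such that $e(h)>0$ for every strategy of Min and every node $h$ that is not tight.*

*Proof.* Consider pairs $(U,\sigma)$, where $U$ is a set of nodes and $\sigma$ picks a move that preserves $v$ at each Max node of $U$. Call such a pair *strict* if $e>0$ on $U$ for every conservative strategy that extends $\sigma$ and every strategy of Min.

The empty pair is strict, and so is the union of a chain of strict pairs. By Zorn's lemma there is a maximal strict pair $(U,\sigma)$. It remains to show that every node in the complement $W$ of $U$ is tight.

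*Step 1: moves inside $W$.* Call a move from $h\in W$ *inner* if it leads into $W$ and, in case $h$ is a decision node, preserves $v$. Every chance move from $W$ is inner, and so is every move of Max from $W$ that preserves $v$. Every Min node in $W$ has an inner move. If any of these claims failed at $h$, then by (V1) and (V4) we could add $h$ to $U$.

*Step 2: a safety game.* For rationals $\alpha<\beta$, let
$$K=K_{\alpha,\beta}=\{h\in W: v(h)\le\alpha\text{ and }F(h)\ge\beta\}.$$
Let $z_N(h)$ be the value of the game on $W$, restricted to inner moves, in which Max wants the play to stay in $K$ for $N$ steps. These values decrease to a limit $z$. It vanishes outside $K$, and on $K$ it satisfies the analogue of (V1) for inner moves.

We claim that $z=0$. Suppose that $U'=\{h\in W:z(h)>0\}$ is nonempty. At each Max node of $U'$, let $\sigma'$ pick an inner move that maximises $z$. Take $h\in U'$, a conservative strategy that extends $\sigma\cup\sigma'$, and a strategy of Min.

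If, with positive probability, Min makes a move from $W$ that is not inner, then $e(h)>0$ by (V4). Otherwise $z$, stopped on leaving $U'$, is a bounded submartingale that equals $0$ when it is stopped. So the play stays in $U'\subseteq K$ forever with probability at least $z(h)>0$. On these plays $f\ge\beta>\alpha\ge\lim_n v(h_n)$. With (V3), this again gives $e(h)>0$.

Thus $(U\cup U',\sigma\cup\sigma')$ is strict, contradicting maximality. This proves the claim. In particular, for every $h\in W$ there is an $N\ge1$ with $z_N(h)\le1/2$.

*Step 3: the strategy of Min.* From $h\in W$, Min plays in phases, devoting infinitely many phases to each pair $(\alpha,\beta)$. At the start of a phase she picks $N\ge1$ with $z_N\le1/2$ at the current node. She then plays optimally in the corresponding $N$-step game, using only inner moves.

Let $\tau$ be the first time at which Max makes a move that decreases $v$. If this happens, Min abandons the phases and uses (V2) to hold the expected payoff to at most $v(h_\tau)$. All earlier moves are inner, so $v(h_{n\wedge\tau})$ is a bounded martingale.

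In each phase, the conditional probability that Max preserves $v$ and the play stays in $K_{\alpha,\beta}$ throughout is at most $1/2$. So almost every play with $\tau=\infty$ is outside each $K_{\alpha,\beta}$ infinitely often.

On the other hand, a play in $W$ with $f>\lim_n v(h_n)$ eventually stays in $K_{\alpha,\beta}$, for any rationals $\alpha<\beta$ strictly between these two numbers. Hence $f\le\lim_n v(h_n)$ almost surely on $\{\tau=\infty\}$. Altogether,
$$\mathbb E_h[f]\le\mathbb E_h\bigl[\lim_n v(h_{n\wedge\tau})\bigr]=v(h),$$
so $h$ is tight. ∎

*Proof of Theorem 5.* For each player $i$, apply the above to her payoff $f_i$. Let $v_i$ be the resulting function and $\sigma_i$ the strategy from Lemma 20. Let $w_i(h)$ be the expectation of $f_i$ from $h$ under $\sigma=(\sigma_i)_{i\in I}$.

From every node $h$, the other players can hold $i$ to at most $w_i(h)$. If $h$ is tight for $i$, this follows from $w_i(h)\ge v_i(h)$. Otherwise $w_i(h)>v_i(h)$ by Lemma 20, and (V2) applies. A pure strategy of the coalition consists of a pure strategy for each member, so no correlation is needed.

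Let all players follow $\sigma$ until the first deviation. If it is made by player $i$ at node $h$, the others switch to a strategy that holds $i$ to at most $w_i(h)$ from $h$. Conditional on first deviating at $h$, player $i$ then gets at most what she would have got by following $\sigma$. So no deviation is profitable. ∎

## VIII. Conclusions and Future Work

Finite stay-in-a-set games always have an exact equilibrium and a stationary $\varepsilon$-equilibrium, although they need not have a stationary exact one. On countable state spaces both guarantees fail, but exact equilibria survive in turn-based games.

Our proof of Theorem 2 uses a limit argument and gives no bound on $k$. It would be useful to know how small the probabilities in a stationary $\varepsilon$-equilibrium must be, and how hard it is to compute one. We also do not know whether two players suffice in Theorem 3.
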